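\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sing}{\mathfrak S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sierpi\'nski's problem for $\sigma(n)-n$ and $n-\phi(n)$]{On Sierpi\'nski's multiplicity problem for the functions $\sigma(n)-n$ and $n-\phi(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25, 11N64; Secondary 11N36}

\begin{document}

\begin{abstract}
Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$. We prove that for each $k\ge0$, infinitely many even integers have exactly $k$ preimages under $s$; there are $\gg x/(\log x)^{K}$ of them up to $x$, where $K$ depends on $k$. We also prove that every $k\ge0$ is the exact number of preimages of some integer under $n-\phi(n)$. These are the analogues, for two functions that are not multiplicative, of Sierpi\'nski's conjectures on $\sigma$ and $\phi$.
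\end{abstract}

\maketitle

\section{Introduction}

For $m\ge2$, write $C(m)$ for the number of $n$ with $s(n):=\sigma(n)-n=m$, and $D(m)$ for the number of $n$ with $n-\phi(n)=m$. Both numbers are finite, since each of the two functions equals $1$ at the primes and is at least $\sqrt n$ at composite $n$.

Sierpi\'nski conjectured that $\sigma$ takes some value exactly $k$ times for each $k\ge1$, and that $\phi$ does so for each $k\ge2$. Ford and Konyagin \cite{FK} proved this for $\sigma$, and for $\phi$ when $k$ is even. Ford \cite{F} settled the remaining cases. These proofs depend on multiplicativity. If $\phi(n)=m$, then $p-1\mid m$ for every prime $p\mid n$, so a well chosen factorization of $m$ leaves a short list of candidates for $n$. No such list is available for $s(n)$ or $n-\phi(n)$, and the corresponding question seems to have remained open.

\begin{problem}
Which integers are values of $C$, and which are values of $D$?
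\end{problem}

For distinct primes $p,q$ we have $s(pq)=p+q+1$ and $pq-\phi(pq)=p+q-1$. One therefore expects $C(m)$ and $D(m)$ to tend to infinity along the odd numbers, and the problem is really about even $m$. Already $k=0$ has a history. Erd\H os \cite{E} showed that $C(m)=0$ on a set of positive lower density. Browkin and Schinzel \cite{BS}, answering a question of Sierpi\'nski, showed that $D(m)=0$ infinitely often. Luca and Pomerance \cite{LP} proved that $C(m)\ge1$ for a positive proportion of even $m$. Pomerance \cite{Pom} remarked that it seemed difficult to find infinitely many even $m$ with $C(m)\ge3$, and Pollack, Pomerance and Thompson \cite{PPT} then proved that $C$ is unbounded on the even numbers. Their pigeonhole argument does not control the exact value of $C(m)$.

We solve the problem for both functions.

\begin{theorem}\label{t:s}
Every integer $k\ge0$ is a value of $C$. More precisely, there is a constant $K=K(k)$ such that for all large $x$,
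\[
\#\{m\le x:\ m\text{ even},\ C(m)=k\}\gg_k \frac{x}{(\log x)^K}.
\]
\end{theorem}

\begin{theorem}\label{t:c}
Every integer $k\ge0$ is a value of $D$. If $k\ge8$ and $\varepsilon>0$, then for all large $x$ at least $x^{1-\varepsilon}$ even numbers $m\le x$ have $D(m)=k$.
\end{theorem}

As in \cite{PPT}, the solutions in Theorem \ref{t:s} come from the identity
\[
s(2pq)=(p+3)(q+3)-6,
\]
valid for distinct odd primes $p,q$. Take $m=4u_1\cdots u_K\,tv-6$. The index $i$ yields a solution when both of
\[
p_i=2u_it-3,\qquad q_i=2v\prod_{j\ne i}u_j-3
\]
are prime. As $v$ varies, the Maynard--Tao sieve makes at least $k$ of the $q_i$ prime, but it does not say which ones or how many. We therefore choose $u_1,\dots,u_K$ beforehand so that, by varying $t$, \emph{every} set of $k$ indices can be made the exact set on which $p_i$ is prime (Lemma \ref{l:shatter}). This step adapts the combination of H\"older's inequality and an upper bound sieve used in \cite{FK}.

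All other solutions must then be excluded. Erd\H os \cite{E} observed that a number with many small prime factors has few preimages under $s$ on average. Our numbers $m$ form a set of density zero, so his estimate says nothing about them. Lemma \ref{l:main} shows that it survives, with the loss of a constant factor, when $m$ is restricted by a sieve of any fixed dimension.

For $n-\phi(n)$ the average number of preimages cannot be made small in this way. Instead we use the doubling argument of \cite{BS} to raise the multiplicity one step at a time.

Two things are not proved here. The probabilistic model of Pollack and Pomerance \cite{PP} suggests that each multiplicity occurs on a set of positive density, and our lower bounds fall short of this. Also, for $1\le k\le7$ we show only that $D(m)=k$ is solvable, and not that it has infinitely many solutions.

\section{Preliminary lemmas}

The letters $p$ and $r$ are reserved for primes. We write $P^-(n)$ and $P^+(n)$ for the least and greatest prime factors of $n$, and $\omega(n)$ for the number of primes dividing $n$. The parameter $x$ is a large integer, $\LL=\log x$ and $\LL_2=\log\log x$.

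A \emph{form} is a polynomial $F(b)=fb+f'$ with integer coefficients and $f>0$. Given distinct forms $F_1,\dots,F_K$, let $\rho(r)$ be the number of roots of their product modulo $r$. The system is \emph{admissible} if $\rho(r)<r$ for all $r$. In that case no two of the forms are proportional, and we put
\[
\Sing=\prod_r\Big(1-\frac{\rho(r)}r\Big)\Big(1-\frac1r\Big)^{-K}>0,\qquad
\RR_\theta=\{x\le b<2x:\ P^-(F_1(b)\cdots F_K(b))\ge x^\theta\}.
\]

We begin with the two algebraic facts that produce solutions. Note that
\begin{equation}\label{e:lin}
s(lp)=s(l)p+\sigma(l)\qquad(p\nmid l).
\end{equation}

\begin{lemma}\label{l:id}
Let $v\ge2$ and $l\ge1$ be integers. The polynomial identity
\[
2v(X+3)-6=s(l)X+\sigma(l)
\]
holds if and only if $2v-3$ is prime and $l=2(2v-3)$.
\end{lemma}

\begin{proof}
The identity says that $s(l)=2v$ and $\sigma(l)=6v-6$. Equivalently, $l=2(2v-3)$ and $\sigma(l)=3(2v-2)$. For this $l$ we have $\sigma(l)=3\sigma(2v-3)$, and $\sigma(2v-3)=2v-2$ exactly when $2v-3$ is prime.
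\end{proof}

The next lemma is a counting version of the argument in \cite{BS}.

\begin{lemma}\label{l:ladder}
If $m$ is a positive multiple of $4$, then
\[
D(m)=D(m/2)+\#\{(p,e):\ p>2,\ e\ge1,\ p^{e-1}(p+1)=m\}.
\]
\end{lemma}

\begin{proof}
If $n-\phi(n)$ is positive and even, then $n>2$, so $\phi(n)$ and $n$ are even. For even $n$ we have $2n-\phi(2n)=2(n-\phi(n))$. Hence doubling is a bijection from the solutions for $m/2$ to those solutions for $m$ that are divisible by $4$.

Any other solution for $m$ is $2n'$ with $n'$ odd. From $2n'-\phi(n')=m$ we get $\phi(n')\equiv2\pmod4$, so $n'$ is an odd prime power $p^e$. Finally, $2p^e-\phi(2p^e)=p^{e-1}(p+1)$.
\end{proof}

We need the Maynard--Tao theorem in a form that keeps the singular series. It is essential that $c_0$ below does not depend on the forms.

\begin{lemma}\label{l:maynard}
For each $k\ge1$ there are $K\ge k$, $\theta\in(0,1)$ and $c_0>0$, depending only on $k$, with the following property. If $F_1,\dots,F_K$ is admissible and $x$ is large in terms of these forms, then for at least $c_0\Sing x/\LL^K$ numbers $b\in\RR_\theta$, at least $k$ of the $F_i(b)$ are prime.
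\end{lemma}

\begin{proof}
This is implicit in Section 6 of Maynard \cite{M}. Apply Proposition 6.1 of that paper with $\mathcal A$ the natural numbers, $\mathcal P$ the primes, $B=\alpha=1$, level of distribution $1/3$ and $R=x^{1/9}$. The forms are fixed, so by the Bombieri--Vinogradov theorem Hypothesis 1 of \cite{M} holds with absolute implied constants once $x$ is large. For $K$ larger than an absolute constant and fixed $0<\theta\le1/30$, the proposition gives weights $w_b\ge0$ $(x\le b<2x)$ of total mass $M\gg_K\Sing x\LL^K$ such that
\[
w_b\ll\LL^{2K}\prod_{i=1}^K4^{\omega(F_i(b))}
\]
and, for each $i$,
\[
\sum_{F_i(b)\text{ prime}}w_b\gg\frac{\log K}{K}M,\qquad
\sum_{P^-(F_i(b))<x^\theta}w_b\ll\theta^2K^4(\log K)^2M.
\]
The constants in the three displayed estimates are absolute.

Let $\nu(b)$ be the number of $i$ with $F_i(b)$ prime. Choose $K$ so that $\sum\nu(b)w_b\ge(k+1)M$, and then $\theta$ so that the $b\notin\RR_\theta$ have mass at most $M/K$. In the sum $\sum\nu(b)w_b$, the $b$ with $\nu(b)<k$ contribute at most $(k-1)M$, and those outside $\RR_\theta$ at most $M$. So the remaining $b$ have mass at least $M/K$. Each of them has $w_b\ll_{K,\theta}\LL^{2K}$, and the lemma follows.
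\end{proof}

The next two lemmas are quoted. The parts of Lemma \ref{l:sieve} follow from Theorems 2.2 and 5.7 of \cite{HR}. Lemma \ref{l:ap} is a case of Iwaniec's prime number theorem for moduli with small squarefree kernel \cite{I}; see also \cite[Section 3]{TZ}.

\begin{lemma}\label{l:sieve}
\textup{(a)} Let $d\ge1$ and $2\le z\le Z$. From an interval of length $Z$ remove, for each prime $r<z$, the integers in $\rho(r)\le\min(d,r-1)$ residue classes modulo $r$. The number of integers left is $\ll_d Z\prod_{r<z}(1-\rho(r)/r)$.

\textup{(b)} Let $F_1,F_2$ be an admissible pair of forms with coefficients at most $x$ in absolute value. The number of $1\le b\le x$ with $F_1(b)$ and $F_2(b)$ both prime is at most $(8+o(1))\Sing x/\LL^2$, uniformly in the forms.
\end{lemma}

\begin{lemma}\label{l:ap}
Fix an odd number $W$. As $Y\to\infty$, each reduced residue class modulo $q$ contains $(1+o(1))Y/(\phi(q)\log Y)$ primes up to $Y$, uniformly for moduli $q=2^iW\le Y^{1/3}$.
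\end{lemma}

The last lemma of this section will control the singular series that arise when we sieve in the variable $p$ of \eqref{e:lin}. Similar estimates for the prime factors of $s(l)$ appear in \cite{EGPS}, \cite{LP} and \cite{Pol}.

\begin{lemma}\label{l:reg}
Fix nonzero integers $f_i,\Delta_i$ $(1\le i\le K)$ and put
\[
E(l)=s(l)\prod_{i=1}^K\big(f_i\sigma(l)+\Delta_i\big).
\]
Among the $l$ with $2\le l\le x$ and $E(l)\ne0$, call $l$ \emph{regular} if
\begin{itemize}
\item[(i)] $\sigma(l)$ is divisible by every positive integer $d\le\LL_2^{1/2}$, and
\item[(ii)] the sum of $1/r$ over the primes $r>\LL_2^{1/2}$ dividing $E(l)$ is at most $\log(4K+8)+3$,
\end{itemize}
and \emph{irregular} otherwise. Then the sum of $1/l$ over the irregular $l$ is $O(\LL/\LL_2^{2K+3})$.
\end{lemma}

\begin{proof}
Let $d\le\LL_2^{1/2}$. If $d\nmid\sigma(l)$, then no prime $p\equiv-1\pmod d$ divides $l$ exactly once. By the Siegel--Walfisz theorem, the reciprocal sum of such $l$ is at most
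\[
\prod_{p\le x}\Big(1-\frac1p\Big)^{-1}\prod_{\substack{p\le x\\ p\equiv-1\ (\mathrm{mod}\ d)}}\Big(1-\frac1p+\frac1{p^2}\Big)\ll\LL\exp\big(-\tfrac12\LL_2^{1/2}\big).
\]
Summing over $d$ disposes of the $l$ that fail (i).

For (ii), we discard the $l$ with $P^+(l)\le\LL^2$ or $P^+(l)^2\mid l$, whose reciprocal sum is $O(\LL_2)$. Write each remaining $l$ as $l'p$ with $p=P^+(l)$. Then
\[
E(l)=\big(s(l')p+\sigma(l')\big)\prod_{i=1}^K\big(f_i\sigma(l')(p+1)+\Delta_i\big).
\]
Put $A=2K+4$ and let $\LL_2^A<r\le\LL$. For large $x$, $r$ divides no $\Delta_i$. If $r\nmid l'$, then none of the $K+1$ factors vanishes identically modulo $r$ as a polynomial in $p$. Indeed, the coefficients of the first differ by $l'$, and the others take the value $\Delta_i$ at $-1$. So $r\mid E(l)$ confines $p$ to at most $K+1$ classes modulo $r$. By the Brun--Titchmarsh inequality, the primes of $(\LL^2,x]$ in one such class have reciprocal sum $O(\LL_2/r)$. The $l$ with $r\mid l'$ have reciprocal sum $O(\LL/r)$. Therefore, summing over the remaining $l$,
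\[
\sum_l\frac1l\sum_{\substack{r\mid E(l)\\ \LL_2^A<r\le\LL}}\frac1r\ll\LL\LL_2\sum_{r>\LL_2^A}\frac1{r^2}\ll\frac{\LL}{\LL_2^{2K+3}}.
\]
We may thus discard the $l$ for which the inner sum exceeds $1$. The primes in $(\LL_2^{1/2},\LL_2^A]$ have reciprocal sum at most $\log(2A)+1$. Since $0<|E(l)|\le x^{K+2}$, the prime factors of $E(l)$ above $\LL$ have reciprocal sum at most $1$. Hence (ii) holds for every $l$ not discarded.
\end{proof}

\section{The main argument}

We first choose the multipliers $u_i$. The counting follows the pattern of Lemmas 6 and 7 of \cite{FK}, and the selection step is the method of dependent random choice \cite{FS}.

\begin{lemma}\label{l:shatter}
Let $K\ge k\ge1$, let $W$ be a positive multiple of $3$, and let $0\le t_0<W$ satisfy $(2t_0-3,W)=1$. There are distinct integers $u_1,\dots,u_K>1$, all $\equiv1\pmod W$, with the following property. For every $I\subset\{1,\dots,K\}$ with $|I|=k$ there is a positive integer $t_I\equiv t_0\pmod W$ such that
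\[
2u_it_I-3\text{ is prime}\iff i\in I.
\]
\end{lemma}

\begin{proof}
Let $x$ be large in terms of $K$ and $W$, and put
\[
\mathcal U=\{1<u\le\LL^2:\ u\equiv1\ (\mathrm{mod}\ W)\},\qquad \mathcal T=\{t_0+Wv:\ 1\le v\le x\}.
\]
For $t\in\mathcal T$ let $N(t)$ be the set of $u\in\mathcal U$ with $2ut-3$ prime. If $u\in\mathcal U$, then $2ut_0-3$ is coprime to $2uW$. By the Siegel--Walfisz theorem, $u$ lies in $N(t)$ for
\[
(1+o(1))\frac{2uW}{\phi(2uW)}\frac x\LL\ge\frac x\LL
\]
values of $t$. H\"older's inequality now gives
\[
\sum_{t\in\mathcal T}|N(t)|^k\ge x\,(|\mathcal U|/\LL)^k.
\]

Call a $k$-element subset of $\mathcal U$ \emph{bad} if it lies in $N(t)$ for fewer than $x/\LL^{k+1/2}$ values of $t$. Let $\beta(t)$ be the number of bad subsets of $N(t)$. Then $\sum_t\beta(t)\le x|\mathcal U|^k/\LL^{k+1/2}$, so some $t^*\in\mathcal T$ satisfies
\[
|N(t^*)|^k-\LL^{1/4}\beta(t^*)\ge\tfrac12(|\mathcal U|/\LL)^k.
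\]
It follows that $|N(t^*)|\to\infty$ with $x$, and that $\beta(t^*)\le|N(t^*)|^k/\LL^{1/4}$. A random $K$-element subset of $N(t^*)$ therefore contains $o(1)$ bad subsets on average. Choose one, $\{u_1,\dots,u_K\}$, that contains none.

Modulo any prime $r>\LL^2$, the polynomials $2u_it-3$ have distinct roots $t$. By Lemma \ref{l:sieve}(a), the number of $t\in\mathcal T$ for which $k+1$ specified ones are all prime is
\[
\ll_k x^{1/2}+x\prod_{\LL^2<r<x^{1/2}}\Big(1-\frac{k+1}r\Big)\ll_k x\Big(\frac{\LL_2}{\LL}\Big)^{k+1}.
\]
Given $I$, at least $x/\LL^{k+1/2}$ values of $t$ make $2u_it-3$ prime for all $i\in I$. By the last estimate, only $o(x/\LL^{k+1/2})$ of them do so for a further index. Any of the others serves as $t_I$.
\end{proof}

We turn to the unwanted solutions. Let $F_1,\dots,F_K$ be an admissible system and let $G$ be another form. Call a solution $(b,n)$ of $s(n)=G(b)$ \emph{forced} if, for some $i$ and $l$, the number $F_i(b)$ is prime, $n=lF_i(b)$, and
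\[
G=s(l)F_i+\sigma(l)\quad\text{as polynomials.}
\]
The proof of the next lemma combines Erd\H os's congruence argument \cite{E} with a sieve in the largest prime factor of $n$. Pollack \cite{Pol} used such a sieve to count the $n$ with $s(n)$ prime.

\begin{lemma}\label{l:main}
For $K\ge1$ and $0<\theta<1$ there is a constant $c_1$, depending only on $K$ and $\theta$, with the following property. Let $F_1,\dots,F_K$ be admissible, let $G$ be a form not proportional to any $F_i$, and let $a$ be a positive even number dividing both coefficients of $G$. If $x$ is large in terms of all these data, then the number of solutions of
\[
s(n)=G(b),\qquad b\in\RR_\theta,\quad n\text{ even},
\]
that are not forced is at most
\[
c_1\,\frac{a}{s(a)}\,\frac{\Sing x}{\LL^K}.
\]
\end{lemma}

\begin{proof}
Write $F_i(b)=f_ib+f_i'$ and $G(b)=gb+g'$. Put $\Delta_i=gf_i'-f_ig'\ne0$, and define $E(l)$ as in Lemma \ref{l:reg}. Constants implied by $\ll_K$ and $\ll_{K,\theta}$ depend only on the subscripts. Other implied constants may depend on the forms, and we may ignore $o(x/\LL^K)$ solutions.

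The number $n$ determines $b$. Since $s(n)\ge n/2$ and $G(b)\le3gx$, we have $n\le6gx$. Let $J=\lfloor\LL_2\rfloor$. By de Bruijn's bound for smooth numbers \cite{dB}, only $O(x/\LL^{K+1})$ such $n$ have $P^+(n)\le x^{1/(J+1)}$. Of the rest, $O(x^{1-1/(J+1)})$ are divisible by $P^+(n)^2$. So we may suppose that
\[
n=lp,\qquad p>\max\big(P^+(l),\,x^{1/(J+1)}\big),\qquad 2\le l\le x.
\]
By \eqref{e:lin},
\begin{equation}\label{e:forms}
G(b)=s(l)p+\sigma(l),\qquad gF_i(b)=f_is(l)p+\big(f_i\sigma(l)+\Delta_i\big).
\end{equation}

Suppose that $E(l)=0$. Then $f_i\sigma(l)+\Delta_i=0$ for some $i$, so $l\le|\Delta_i|$ and $gF_i(b)=f_is(l)p$. The numbers $g$ and $f_is(l)$ are bounded, while the least prime factors of $F_i(b)$ and $p$ tend to infinity with $x$. Hence $F_i(b)=p$ and $g=f_is(l)$. The polynomial $G-s(l)F_i-\sigma(l)$ is then constant and vanishes at $b$, so the solution is forced. From now on $E(l)\ne0$.

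\smallskip
\emph{The sieve.} Let $Q_0$ be the product of the primes that are at most $2K+2$ or divide
\[
g\prod_if_i\Delta_i\prod_{i<j}(f_if_j'-f_jf_i').
\]
Put $Q=gQ_0$ and $\kappa=Q/\phi(Q)=Q_0/\phi(Q_0)$. The elements of $\RR_\theta$ lie in $V=\prod_{r\mid Q_0}(r-\rho(r))$ classes modulo $Q_0$. So $G(b)$ lies in one of $V$ classes modulo $Q$, each consisting of multiples of $a$. For $r\nmid Q_0$ we have $\rho(r)=K<r/2$, and therefore
\begin{equation}\label{e:sing}
V\kappa^K/Q_0\ll_K\Sing.
\end{equation}

Fix $l$, an integer $1\le j\le J$, a residue class modulo $Q$, and $Z>0$. We claim that the number of primes $p\in(x^{1/(j+1)},Z]$ in this class that give a solution is
\begin{equation}\label{e:sieve}
\ll_{K,\theta}\frac ZQ\Big(\frac{\kappa j}{\LL}\Big)^{K+1}\xi(l),\qquad\text{where}\quad \xi(l)=\prod_{\substack{r\mid E(l)\\ r\nmid Q}}\Big(1-\frac1r\Big)^{-K-1}.
\end{equation}
We may assume that $Z>x^{1/(j+1)}$. Put $z=x^{\theta/(2j+2)}$, so that $2\le z\le Z/Q$. Let $r<z$ with $r\nmid QE(l)$. By \eqref{e:forms}, $b$ is an invertible affine function of $p$ modulo $r$. The conditions $r\nmid F_i(b)$ thus exclude $K$ distinct classes for $p$. None of these is the zero class, because $r\nmid f_i\sigma(l)+\Delta_i$. The zero class is excluded too, since $p>z$. Lemma \ref{l:sieve}(a) bounds our count by
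\[
\ll_K\frac ZQ\prod_{\substack{r<z\\ r\nmid QE(l)}}\Big(1-\frac1r\Big)^{K+1},
\]
and \eqref{e:sieve} follows from Mertens' theorem.

\smallskip
\emph{Irregular $l$.} We always have $\xi(l)\ll\LL_2^{K+1}$, since $0<|E(l)|\le x^{K+2}$. Use \eqref{e:sieve} with $j=J$ and $Z=6gx/l$, and sum over the classes modulo $Q$. By Lemma \ref{l:reg}, the number of solutions with $l$ irregular is
\[
\ll\frac{x\LL_2^{2K+2}}{\LL^{K+1}}\sum_{l\text{ irregular}}\frac1l\ll\frac{x}{\LL^K\LL_2},
\]
which we may ignore.

\smallskip
\emph{Regular $l$.} Here $Q\mid\sigma(l)$, so that
\[
G(b)=\sigma(l)(p+1)-lp\equiv-lp\pmod Q.
\]
Fix one of the $V$ possible classes $m_0$ of $G(b)$ modulo $Q$, and let $h=(m_0,Q)$. As $p\nmid Q$, we have $(l,Q)=h$. Thus $l=hl'$ with $(l',Q/h)=1$. Given $l$, the prime $p$ is determined modulo $Q/h$, so it lies in at most $\phi(Q)/\phi(Q/h)$ reduced classes modulo $Q$. Put $\lambda=a/s(a)$. Since $a\mid h\mid n$, we have $s(n)/n\ge1/\lambda$, and hence
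\begin{equation}\label{e:Z}
p\le Z:=\frac{3g\lambda x}{hl'}.
\end{equation}
If $r\le\LL_2^{1/2}$ and $r\nmid Q$, then $r\mid\sigma(l)$ and $r$ divides no $\Delta_i$. Such an $r$ divides $E(l)$ only if it divides $l'$. Together with condition (ii) of Lemma \ref{l:reg}, this gives
\begin{equation}\label{e:xi}
\xi(l)\ll_K\big(l'/\phi(l')\big)^{K+1}.
\end{equation}

Let $j$ be the least positive integer with $p>x^{1/(j+1)}$. Then $j\le J$, and $l'$ has no prime factor above $x^{1/j}$. Also $n\ge x^{9/10}$, because $s(n)\ge x/2$. If $j\ge2$, then $p\le x^{1/2}$ and so $l'\ge x^{1/3}$. Putting $\eta=j/\LL$, we have $(l')^\eta\ge e^{(j-1)/3}$ in every case. The $l'$ that occur with a given $j$ therefore satisfy
\[
\sum_{l'}\frac1{l'}\Big(\frac{l'}{\phi(l')}\Big)^{K+1}
\le e^{-(j-1)/3}\prod_{\substack{r\le x^{1/j}\\ r\nmid Q/h}}\bigg(1+\frac{(1-1/r)^{-K-1}}{r^{1-\eta}-1}\bigg).
\]
In this product $\eta\le1/4$ and $\eta\log r\le1$. Each factor is thus $1+1/r+O_K(\eta(\log r)/r+1/r^2)$, and the error terms have a sum that is $O_K(1)$. Consequently
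\begin{equation}\label{e:rankin}
\sum_{l'}\frac1{l'}\Big(\frac{l'}{\phi(l')}\Big)^{K+1}\ll_K e^{-j/3}\,\frac{\phi(Q/h)}{Q/h}\,\LL.
\end{equation}
By \eqref{e:sieve}--\eqref{e:rankin}, the number of solutions with $l$ regular and $G(b)\equiv m_0\pmod Q$ is
\[
\ll_{K,\theta}\sum_{j\ge1}\frac{\phi(Q)}{\phi(Q/h)}\cdot\frac{g\lambda x}{hQ}\Big(\frac{\kappa j}{\LL}\Big)^{K+1}\cdot e^{-j/3}\,\frac{\phi(Q/h)}{Q/h}\,\LL
\ \ll_K\ \frac{\lambda\kappa^Kx}{Q_0\LL^K}.
\]
Summing over the $V$ classes $m_0$ and applying \eqref{e:sing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:s}]
The case $k=0$ is the theorem of Erd\H os \cite{E}, so let $k\ge1$. Take $K,\theta,c_0$ from Lemma \ref{l:maynard} and $c_1$ from Lemma \ref{l:main}. These depend only on $k$. Let $W$ be the product of the odd primes up to $y$, and let $a=2W/3$. Since $s(a)/a\to\infty$ with $y$, we can fix $y\ge5$ so that
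\begin{equation}\label{e:choice}
c_1\,a/s(a)\le2^{-K-1}c_0.
\end{equation}
Define $0\le t_0<W$ by $t_0\equiv2\pmod3$ and $4t_0\equiv3\pmod{W/3}$. Then $(2t_0-3,W)=1$. Fix numbers $u_i$ and $t_I$ as in Lemma \ref{l:shatter}, put $U=u_1\cdots u_K$, and define
\[
F_i(b)=\frac{2U}{u_i}(Wb+2)-3,\qquad G_I(b)=4Ut_I(Wb+2)-6.
\]
For all $i$ and $I$ we have
\begin{equation}\label{e:GF}
G_I=2u_it_I(F_i+3)-6.
\end{equation}

The forms $F_i$ are distinct. They are admissible, since $F_i(b)\equiv1\pmod W$, while for $r\nmid W$ we can take $Wb+2\equiv0\pmod r$, which makes every $F_i(b)\equiv-3\not\equiv0\pmod r$. By \eqref{e:GF} and $u_it_I>1$, the form $G_I$ is not proportional to any $F_i$. Its coefficients are even and $G_I\equiv8t_0-6\pmod W$. So $a$ divides both coefficients of $G_I$, and
\begin{equation}\label{e:mod3}
G_I(b)\equiv1\pmod3.
\end{equation}

Now let $x$ be large. By Lemma \ref{l:maynard} and the pigeonhole principle, there are a set $I$ of $k$ indices and a set $\mathcal B\subset\RR_\theta$ with
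\[
|\mathcal B|\ge2^{-K}c_0\Sing x/\LL^K,
\]
such that $F_i(b)$ is prime for all $i\in I$ and $b\in\mathcal B$. The set $I$ may depend on $x$, but it has finitely many possible values. We count the solutions of $s(n)=G_I(b)$ with $b\in\mathcal B$.

By \eqref{e:GF} and Lemma \ref{l:id}, a forced solution with index $i$ requires $2u_it_I-3$ to be prime, which means that $i\in I$. So the forced solutions are exactly
\[
n=2\,(2u_it_I-3)\,F_i(b)\qquad(i\in I),
\]
whether or not further $F_i(b)$ are prime. These numbers are solutions by \eqref{e:lin}. They are distinct, because their largest prime factors $F_i(b)$ are.

By Lemma \ref{l:main} and \eqref{e:choice}, at most half of the $b\in\mathcal B$ have another solution with $n$ even.

If $n$ is odd and $s(n)$ is even, then $\sigma(n)$ is odd and $n$ is a square, say $n=v^2$. If $v$ is prime, then $s(n)=v+1$, and \eqref{e:mod3} gives $v=3$, which is too small. If $v$ is composite, then $s(n)\ge v^2/P^-(v)\ge v^{3/2}$. Hence only $O(x^{2/3})$ values of $b$ have a solution with $n$ odd.

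It follows that $C(G_I(b))=k$ for at least $|\mathcal B|/3$ values of $b$. The numbers $G_I(b)$ are distinct, even and $O_k(x)$, and the theorem follows.
\end{proof}

\section{The function $n-\phi(n)$}

\begin{proof}[Proof of Theorem \ref{t:c}]
If $n-\phi(n)=m$ with $m\ge2$ even, then $n$ is even and $m<n\le2m$. Inspection gives $D(10)=0$ and $D(2)=1$. By Lemma \ref{l:ladder}, $D(2^j)$ is one more than the number of Mersenne primes below $2^j$. So the exponents $j=1,2,3,5,7,13,17$ give $D(2^j)=1,2,\dots,7$.

Now fix $k\ge8$. We may assume that $\varepsilon\le1/1000$. Let $W$ be the product of the odd primes up to $y$, and put
\[
\kappa=\frac{2W}{\phi(W)},\qquad H=\varepsilon\kappa,\qquad
\gamma=\prod_{r>y}\Big(1-\frac1{r^2}\Big)^{-1}\sum_{(d,2W)=1}\frac{\mu^2(d)}{d\,e(d)},
\]
where $e(d)$ is the order of $2$ modulo $d$. Romanoff \cite{R} proved that the last series converges when taken over all odd $d$. Thus $\gamma\to1$ and $\kappa\to\infty$ as $y\to\infty$. Fix $y$ so that $\gamma\le1.001$ and $H\ge200k$.

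For $1\le v\le x$ put $q_v=W(2v-1)$. Let $J=\lfloor\varepsilon\LL\rfloor$ and
\[
R(v)=\#\{2\le i\le J:\ 2^iq_v-1\text{ is prime}\}.
\]
We shall find many $v$ with $D(2q_v)\le8$ and $R(v)\ge k$.

A solution of $n-\phi(n)=2q_v$ has $n\le8Wx$. Almost all integers have a prime factor $\equiv1\pmod{4W}$, so $4W\mid\phi(n)$ with $o(x)$ exceptions. If $4W\mid\phi(n)$, then $n\equiv2W\pmod{4W}$. Hence $\phi(n)\le n/\kappa$ and $n\le4Wx/(1-1/\kappa)$. Therefore
\[
\sum_{v\le x}D(2q_v)\le\frac{x}{1-1/\kappa}+o(x)\le1.01x,
\]
and so
\begin{equation}\label{e:few}
\#\{v\le x:\ D(2q_v)\ge9\}\le0.113x.
\end{equation}

We estimate $R(v)$ by the second moment method, as in Erd\H os and Odlyzko \cite{EO}. The numbers $2^iq_v-1$ are the members up to $2^{i+1}Wx$ of a reduced class modulo $2^{i+1}W$. By Lemma \ref{l:ap}, $(1+o(1))\kappa x/\log(2^{i+1}Wx)$ of them are prime, uniformly for $2\le i\le J$. Thus $\sum_vR(v)\ge(1+o(1))Hx/(1+\varepsilon)$, and
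\begin{equation}\label{e:first}
\sum_{R(v)\ge k}\big(R(v)-1\big)\ge\sum_{v\le x}R(v)-kx\ge0.99Hx.
\end{equation}
For $2\le i<j\le J$, regard $2^iq_v-1$ and $2^jq_v-1$ as forms in $v$. They have $\rho(r)=0$ for $r\le y$. For $r>y$ they have $\rho(r)=1$ if $r\mid2^{j-i}-1$, and $\rho(r)=2$ otherwise. Their singular series therefore satisfies
\[
\Sing_{i,j}\le\kappa^2\prod_{\substack{r>y\\ r\mid2^{j-i}-1}}\Big(1-\frac1r\Big)^{-1}
\le\kappa^2\prod_{r>y}\Big(1-\frac1{r^2}\Big)^{-1}\sum_{\substack{(d,2W)=1\\ e(d)\mid j-i}}\frac{\mu^2(d)}d.
\]
At most $J^2/(2e(d))$ pairs $i<j$ have $e(d)\mid j-i$, so $\sum_{i<j}\Sing_{i,j}\le\gamma\kappa^2J^2/2$. Lemma \ref{l:sieve}(b) gives
\begin{equation}\label{e:second}
\sum_{v\le x}R(v)\big(R(v)-1\big)\le(8\gamma+o(1))H^2x\le8.01H^2x.
\end{equation}
By \eqref{e:first}, \eqref{e:second} and the Cauchy--Schwarz inequality,
\[
\#\{v\le x:\ R(v)\ge k\}\ge\frac{0.99^2}{8.01}\,x\ge0.122x.
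\]
Comparing with \eqref{e:few}, we find at least $0.009x$ values of $v$ with $D(2q_v)\le8$ and $R(v)\ge k$.

All the numbers $2^iq_v$ with $i\le J$ are at most $2Wx^{1+\varepsilon}$. In this range there are $O(x^{2/3})$ numbers $p^{e-1}(p+1)$ with $e\ge2$, and each equals $2^iq_v$ for at most one $v$. Discard these $v$. For each $v$ that remains, Lemma \ref{l:ladder} shows that the sequence
\[
D(2q_v),\ D(4q_v),\ \dots,\ D(2^Jq_v)
\]
increases by $0$ or $1$ at each step. It begins at or below $8\le k$ and ends at $D(2q_v)+R(v)\ge k$, so one of its terms equals $k$.

Different $v$ give numbers with different odd parts. Hence $D(m)=k$ for $\gg x$ even numbers $m\le2Wx^{1+\varepsilon}$. Since $1/(1+\varepsilon)>1-\varepsilon$, the theorem follows.
\end{proof}

\end{document}
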